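# Homogenization and modelling error of mixed-dimensional PDEs on 3D-1D domains in random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** 3D-1D models describe wells and vessels in a bulk with an effective conductivity. Real rock and tissue, however, vary on a length $\eta$ that is comparable to or larger than the radius $\epsilon$ of these structures. We determine the correct 3D-1D model in this regime, for curved networks with junctions and free ends in an anisotropic random medium of Gaussian type. The heterogeneity enters through the homogenized conductivity and one deterministic, direction-dependent effective radius. With these two ingredients, the 3D-1D model approximates the resolved problem in operator norm with error $\eta^{1/2-\gamma}$, for every $\gamma>0$ and uniformly in $0<\epsilon\le\eta$. No deterministic model can improve the exponent $1/2$. If the physical radius is kept instead, the exchange flux can be wrong at leading order.

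## 1. Introduction

We study the validity of 3D-1D models when the three-dimensional medium is heterogeneous. Formally, the models in question read

$$
\begin{aligned}
-\nabla\cdot a_0\nabla u-\lambda\delta_\Lambda&=f&&\text{in }\Omega,\\
-d_s^2u_\odot+u_\odot+\lambda&=g&&\text{on }\Lambda,\\
\mathcal T_ru-u_\odot+S\lambda&=0&&\text{on }\Lambda .
\end{aligned}\tag{1.1}
$$

Here $\Lambda$ is a network of curves and $\mathcal T_r$ averages over circles of radius $r$ around it. The exchange flux $\lambda$ is spread over the same circles, and $S\ge0$ is a resistance called the *skin*. When $S=0$ and $r$ is the physical radius $\epsilon$, this is the Dirichlet–Neumann coupling that Kuchta, Laurino, Mardal and Zunino [15] formulated with a Lagrange multiplier. They proved well-posedness and discrete stability on a single curve, and derived the model from a 3D-3D problem under assumptions whose error they did not estimate.

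The applications behind (1.1) are wells in reservoirs [19] and capillaries in tissue [5]. In both, the constant $a_0$ stands for a conductivity $a(x)$ that oscillates on a length $\eta$. Homogenization justifies this replacement for fields that vary slowly on that length. When $\epsilon\le\eta$, the field is most singular where homogenization does not apply, and this region carries a substantial part of the resistance. It is therefore not clear that any model of the form (1.1) is accurate.

Modelling errors have been estimated for media without such oscillations, for Robin coupling in [14, 16, 17] and for reduced Lagrange multipliers in [9]. For heterogeneous formations, Indelman, Fiori and Dagan [10] computed an equivalent conductivity for a straight well, formally and to first order in the variance. They predicted that the arithmetic mean of $a$ governs the region next to the well. Durlofsky [6] proposed to represent heterogeneity by an effective conductivity and a skin. Among rigorous works, Chen and Yue [4] analyze a multiscale method for wells in locally periodic media, and Braides and Brusca [3] find the leading term of the capacity of a small disc in a planar periodic medium. Quantitative stochastic homogenization near planar corners is treated in [12]. We know of no error estimate for a 3D-1D model in a random medium, even for one straight well.

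In this work we prove that a deterministic effective radius exists and that it makes (1.1) accurate to the optimal order. The proof splits the Green's function at a length $R$, in the manner of Ewald summation. The long-range part does not see the network and is homogenized with the results of [1, 7, 11]. The short-range part enters only through one equilibrium measure, whose fluctuations we control by a spectral gap inequality, as in [8]. Curvature and junctions cost $R$ and homogenization costs $\eta/R$, so we take $R\approx\sqrt\eta$. The constants depend on the network, and the conductivity is assumed uniformly elliptic.

## 2. Preliminaries

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. The network $\Lambda\subset\Omega$ is a finite union of smooth embedded compact arcs, the edges. They meet only at their endpoints, which form the set $\mathcal V$ of vertices, and they leave each vertex in distinct directions. Free ends are allowed. On an edge, $x(s)$ is the arclength parametrization and $t(s)=x'(s)$. The space $H^1(\Lambda)$ consists of the continuous functions that are $H^1$ on each edge.

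We write $d_\Lambda,d_{\mathcal V},d_\partial$ for the distances to $\Lambda,\mathcal V,\partial\Omega$, and set $T_l=\{d_\Lambda<l\}$. The physical structure is $T=T_\epsilon$. In the plane normal to $\Lambda$ at $x(s)$, let $Pv(s)$ be the average of $v$ over the disc of radius $\epsilon$, and $\mathcal T_rv(s)$ its average over the circle of radius $r$.

Let $W$ be white noise on $\mathbb R^3$ and let $0\neq\Psi\in C_c^\infty(B_1)$. Let $A$ be a $C^1$ map with bounded derivative from $\mathbb R$ to the symmetric matrices, with eigenvalues in a compact subset of $(0,\infty)$. The conductivity is

$$a(x)=A(Y(x)),\qquad Y(x)=\eta^{-3/2}\int\Psi\Big(\frac{x-y}\eta\Big)W(dy),$$

and $a_0$ is its homogenized matrix. For a unit vector $t$, let $a_1,a_2$ be the eigenvalues of the form $a_0$ restricted to $t^\perp$, and put $\kappa(t)=\sqrt{a_1a_2}$. We call the medium *isotropic* if $A$ is scalar and $\Psi$ is radial. In that case $a_0$ is scalar and $\kappa=a_0$. Finally, set

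$$E(u,v)=\int_\Omega a\nabla u\cdot\nabla v,\qquad E_T(u,v)=\frac1{\pi\epsilon^2}\int_T(\nabla u\cdot\nabla v+uv),$$

and abbreviate $E(v)=E(v,v)$, and likewise for other forms.

**Problem 3D-3D** reads: given $(f,g)\in L^2(\Omega)\times L^2(\Lambda)$, find $u\in H^1_0(\Omega)$ such that

$$E(u,v)+E_T(u,v)=(f,v)_\Omega+(g,Pv)_\Lambda\qquad\forall v\in H_0^1(\Omega).\tag{2.1}$$

The potential and the normal flux are continuous across $\partial T$. The conductivity in $T$ is scaled so that the axial conductance is of order one.

**Problem 3D-1D-1D** reads: find $(u,u_\odot,\lambda)\in H_0^1(\Omega)\times H^1(\Lambda)\times L^2(\Lambda)$ such that, for all $(v,V,\lambda')$ in the same space,

$$
\begin{aligned}
(a_0\nabla u,\nabla v)_\Omega-(\lambda,\mathcal T_rv)_\Lambda&=(f,v)_\Omega,\\
(u_\odot,V)_{H^1(\Lambda)}+(\lambda,V)_\Lambda&=(g,V)_\Lambda,\\
(\mathcal T_ru-u_\odot+S\lambda,\lambda')_\Lambda&=0 .
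\end{aligned}
$$

Here $S$ is a Borel function between two positive constants. Equivalently, $(u,u_\odot)$ maximizes

$$2(f,v)+2(g,V)-\int_\Omega a_0\nabla v\cdot\nabla v-\|V\|_{H^1(\Lambda)}^2-\int_\Lambda S^{-1}(\mathcal T_rv-V)^2.\tag{2.2}$$

For $S=0$ we replace the last term by the constraint $\mathcal T_rv=V$, which is the coupling of [15].

The solution operators $\mathcal U:(f,g)\mapsto(u,Pu)$ and $\mathcal U_{r,S}:(f,g)\mapsto(u,u_\odot)$ of the two problems are self-adjoint on $L^2(\Omega)\times L^2(\Lambda)$. We compare them in the operator norm.

**Theorem 2.1 (Effective radius and modelling error).** *There are a constant $C_0\ge1$ and a deterministic function $\varrho:(0,1]\times\mathbb S^2\to(0,C_0]$, depending only on $\Psi$ and $A$, with the following property. For $\gamma>0$ and $p<\infty$ there is $\eta_0=\eta_0(\gamma,p,\Omega,\Lambda,\Psi,A)>0$ such that, if $0<\epsilon\le\eta\le\eta_0$, $\;2C_0\eta\le r\le\sqrt\eta$ and*

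$$\rho(t)=\eta\,\varrho(\epsilon/\eta,t),\qquad S(s)=\frac1{2\pi\kappa(t(s))}\log\frac r{\rho(t(s))},$$

*then*

$$\big(\mathbb E\|\mathcal U-\mathcal U_{r,S}\|^p\big)^{1/p}\le\eta^{1/2-\gamma}.$$

*If the medium is isotropic, then $\rho$ is independent of $t$ and the same bound holds for $\mathcal U_{\rho,0}$.*

**Theorem 2.2 (Failure of the physical radius).** *Let the medium be isotropic and $A$ nonconstant. Then*

$$\lim_{\delta\to0}\frac{\log\varrho(\delta)}{\log\delta}=\frac{a_0}{\mathbb Ea}<1 .$$

*If $\epsilon=\eta^n$ with $n>1$ fixed, then $\|\mathcal U-\mathcal U_{\epsilon,0}\|\ge c/|\log\eta|$ with probability tending to one. This is the order of the entire exchange flux.*

**Theorem 2.3 (Optimality).** *Let $A$ be scalar with $A'(y)\ge ce^{-C|y|}$, let $\Psi\ge0$, and let $\eta^n\le\epsilon\le\eta$ with $n$ fixed. For every $\gamma>0$ and small $\eta$, every deterministic operator $\mathcal U'$ satisfies*

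$$\big(\mathbb E\|\mathcal U-\mathcal U'\|^2\big)^{1/2}\ge\eta^{1/2+\gamma}.$$

We denote by $J$ and $J_{r,S}$ the quadratic forms of $\mathcal U$ and $\mathcal U_{r,S}$ at $(f,g)$. Thus $J_{r,S}$ is the maximum of (2.2), and

$$J=\max_v\{2(f,v)+2(g,Pv)-E(v)-E_T(v)\}.\tag{2.3}$$

By self-adjointness it suffices to compare these numbers for $\|f\|^2+\|g\|^2\le1$.

The symbols $\lesssim$ and $\asymp$ hide deterministic constants independent of the small parameters. We write $X\prec X'$, or $X=O_\prec(X')$, if for all $\gamma>0$ and $p<\infty$ we have $\mathbb E|X/X'|^p\le\eta^{-\gamma p}$ for $\eta\le\eta_0(\gamma,p)$, uniformly in the other small parameters. If $X$ depends on points, intervals, functions or data, the supremum over them is taken inside the expectation, unless they have been fixed. Powers of $|\log\eta|$ are $\prec1$. So is the maximum of $\eta^{-C}$ variables that are uniformly $\prec1$.

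We conclude with a geometric lemma, proved in Appendix A.

**Lemma 2.4.** *There are $r_0>0$, with $T_{3r_0}\subset\Omega$, and a continuous map $\Pi:T_{r_0}\to\Lambda$ with bounded gradient and the following properties. It is the identity on $\Lambda$, it is the normal projection where $d_{\mathcal V}\ge Cd_\Lambda$, and*

$$\int_{T_l}|\nabla(V\circ\Pi)|^2\lesssim l^2\|V'\|_{L^2(\Lambda)}^2\qquad\text{for }l\le r_0,\ V\in H^1(\Lambda).$$

## 3. Screened problem analysis

Fix $R\in[\sqrt\eta,2\sqrt\eta]$ and put

$$\tau=R^{-2},\qquad b=1/\log(R/\epsilon),\qquad R_1=R|\log\eta|^2 .$$

Note that $\eta/R\le R$, that $\sqrt\epsilon\le R$, and that $b\to0$ as $\eta\to0$.

Let $\mathcal L=-\nabla\cdot a\nabla$ and $E_\tau=E+\tau(\cdot,\cdot)_\Omega$. Let $G$ and $G^\tau$ be the Dirichlet Green's operators of $\mathcal L$ and $\mathcal L+\tau$ in $\Omega$, and set

$$H=G-G^\tau=\tau GG^\tau .$$

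The operator $H$ is positive semidefinite and has a continuous kernel. The corresponding objects for $a_0$ are $G_0,G_0^\tau,H_0$. We identify a function $\xi$ on $\Lambda$ with the measure $\xi\,ds$.

### 3.1. Green's functions

We use the classical bounds [2]

$$G(x,y)\lesssim|x-y|^{-1},\qquad G^\tau(x,y)\lesssim e^{-c|x-y|/R}|x-y|^{-1}.$$

We also use the standard fact that a subsolution $0\le v\le1$ of $\mathcal L+\tau$ in $B_l(x)$ satisfies $v(x)\lesssim e^{-cl/R}$.

Let $|z|_0^2=z\cdot a_0^{-1}z$ and $N(z)=(4\pi\sqrt{\det a_0}\,|z|_0)^{-1}$. On $T_{r_0}\times T_{r_0}$,

$$G_0=N(x-y)+\text{remainder},\qquad H_0=N(x-y)\big(1-e^{-|x-y|_0/R}\big)+\text{remainder}.\tag{3.1}$$

The two remainders have uniformly bounded derivatives and differ by $O(e^{-c/R})$. In particular,

$$|H_0|\lesssim(R+|x-y|)^{-1},\qquad|\nabla H_0|\lesssim(R+|x-y|)^{-2}.\tag{3.2}$$

We need two results from stochastic homogenization, stated here for $\eta=1$.

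* **Corrector bounds** [11, Section 4]. There are fields $\phi_i$ and skew-symmetric $\sigma_i$, vanishing at the origin, with $a(e_i+\nabla\phi_i)=a_0e_i+\nabla\cdot\sigma_i$. All moments of $(\phi,\sigma)(x)$ and of $\nabla(\phi,\sigma)(x)$ are bounded uniformly in $x\in\mathbb R^3$.
* **Large-scale Lipschitz estimate** [1, 7]. There is a stationary field $r_*$ with all moments finite such that the following holds. If $\mathcal Lv=0$ in $B_l(x)$ and $r_*(x)\le l'\le l$, then the mean of $|\nabla v|^2$ over $B_{l'}(x)$ is at most $C$ times its mean over $B_l(x)$.

We rescale these statements and take maxima over a grid of step $\eta$. By Morrey's inequality, $|\phi|+|\sigma|\prec\eta$ on bounded sets. Since $|\nabla a|\prec1/\eta$ there, the second statement and the Schauder estimate on small balls give

$$|\nabla v(x)|\prec l^{-1}\sup_{B_l(x)}|v|\qquad\text{if }\mathcal Lv=0\text{ in }B_l(x).\tag{3.3}$$

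The same bound holds if $(\mathcal L+\tau)v=0$ and $l\le R$. To see this, subtract the Green potential of $-\tau v$ in the ball, and apply (3.3) to the difference and to the Green's function.

The next lemma is a random counterpart of periodic estimates in [13].

**Lemma 3.1.** *Let $D=G-G_0$. For $x,y\in T_{r_0}$,*

$$\|D\|_{L^2\to L^2}+\|D(x,\cdot)\|_{L^2(\Omega)}\prec R,\qquad|H-H_0|(x,y)\prec\frac{\eta}{(R+|x-y|)^2}.$$

*Proof.* We first show that, for all $x,y\in\Omega$,

$$|D(x,y)|\prec\frac1{|x-y|}\min\Big\{1,\frac\eta{|x-y|}+\frac\eta{d_\partial(y)}\Big\}.\tag{3.4}$$

We may assume $|x-y|\ge4\eta$ and $d_\partial(y)\ge4\eta$. Let $j$ be a standard mollifier supported in $B_\eta(y)$, and put $Z=Gj$ and $Z_0=G_0j$. By (3.3), $G(x,y)-Z(x)$ and $G_0(x,y)-Z_0(x)$ obey the bound in (3.4). Moreover, $|\nabla^kZ_0(z)|\lesssim(\eta+|z-y|)^{-1-k}$ in $\Omega$ for $k=1,2$.

The two-scale error $e=Z-Z_0-\phi_i\partial_iZ_0$ solves

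$$\mathcal Le=\nabla\cdot F,\qquad F=(\phi_ia-\sigma_i)\nabla\partial_iZ_0 .$$

Let $G'$ be the Green's operator of $\mathcal L$ in a fixed ball containing $\overline\Omega$, and put $e_1=G'\nabla\cdot(1_\Omega F)$. By (3.3),

$$|e_1(x)|\prec\int_\Omega\frac{\eta\,dz}{|x-z|^2(\eta+|z-y|)^3}\prec\frac\eta{(\eta+|x-y|)^2}.$$

The function $e-e_1$ is $\mathcal L$-harmonic in $\Omega$. On $\partial\Omega$ it is $\prec\eta|x-y|^{-2}\lesssim\eta\,d_\partial(y)^{-1}G'(x,y)$. The maximum principle extends the last bound to $\Omega$, and (3.4) follows.

Integrating the square of (3.4) and using symmetry gives the first assertion. For the second, the resolvent identity gives

$$H-H_0=\tau G^\tau D+\tau DG_0^\tau-\tau^2G^\tau DG_0^\tau .$$

When one of the two points is in $T_{2r_0}$, (3.4) yields $|D(x,y)|\prec\eta|x-y|^{-1}(\eta+|x-y|)^{-1}$. The remaining pairs contribute an exponentially small amount. Convolving once or twice with $\tau e^{-c|z|/R}/|z|$ gives the result. ∎

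### 3.2. The equilibrium measure

Let $w\in H^1_0(\Omega)$ equal $1$ on $\overline T$ and solve $(\mathcal L+\tau)w=0$ elsewhere. Then $0\le w\le1$ and $w\lesssim e^{-cd_\Lambda/R}$. The measure $\mu=(\mathcal L+\tau)w$ is nonnegative and supported in $\overline T$, and $G^\tau\mu=w$.

Let $l\le R$ and let $\chi$ be a cutoff for a ball $B_l$ near $\Lambda$. Testing with $\chi^2(1-w)$ and then with $\chi$ gives

$$\int_{B_l}|\nabla w|^2+\mu(B_l)\lesssim l.\tag{3.5}$$

Hence the push-forward $\mu_\Lambda=\Pi_*\mu$ satisfies $\mu_\Lambda(I)\lesssim|I|+\eta$ for every interval $I$ of an edge.

We now define the cell problem. Replace $\Omega$ by $\mathbb R^3$ and $\Lambda$ by the line $\mathbb Rt$, and let $\hat w$ and $\hat\mu$ be the corresponding bounded potential and its measure. They are stationary in the direction $t$. The mean conductance per unit length is

$$\beta_R(t)=\mathbb E\,\hat\mu(\{0\le x\cdot t<1\}).$$

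This definition makes sense for all $R\ge2\epsilon$, and by scaling $\beta_R(t)$ depends only on $(\epsilon/\eta,R/\eta,t)$.

Test the cell equation with $\chi(x\cdot t)\psi$, where $\psi$ is either $\hat w$ or a deterministic function of the transverse variable $y$ that equals $1$ for $|y|\le\epsilon$. By stationarity, the term containing $\chi'$ has mean zero. With the Cauchy–Schwarz inequality we get, for deterministic $\psi$,

$$\beta_R(t)=\mathbb E\int_{t^\perp}(a\nabla\hat w\cdot\nabla\hat w+\tau\hat w^2)\le\mathbb E\int_{t^\perp}(a\nabla\psi\cdot\nabla\psi+\tau\psi^2).\tag{3.6}$$

Comparison with the planar capacity of a disc now gives $\beta_R(t)\asymp b$.

Call a point of an edge *regular* if its arclength distance from both ends is at least $CR_1$, with $C$ large.

**Proposition 3.2.** *For all intervals $I$ of regular points,*

$$\Big|\mu_\Lambda(I)-\int_I\beta_R(t(s))\,ds\Big|\prec R\,(|I|+R)^{1/2}.$$

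*Moreover, $|\beta_R(t(s))-\beta_R(t(s'))|\prec R$ for regular $s,s'$ on one edge with $|s-s'|\le R$.*

*Proof.* Moving the endpoints of $I$ by $\eta$ costs $O(\eta)$, so it suffices to treat a fixed $I$. Take a cutoff $0\le\vartheta\le1$ with $|\nabla\vartheta|\lesssim1/\eta$, equal to $1$ on the part of $\overline T$ over $I$ and supported within distance $C\eta$ of $x(I)$. Then

$$F:=\int\vartheta\,d\mu=\mu_\Lambda(I)+O(\eta).$$

Define $w_\vartheta$ like $w$, but with values $\vartheta$ on $\overline T$. Then $F=E_\tau(w,w_\vartheta)$.

*Step 1: local energy.* We claim that

$$\int_{B_\eta(y)}|\nabla w_\vartheta|^2\prec\frac{\eta^3}{(\eta+d_\Lambda(y))^2}\,e^{-c\operatorname{dist}(y,\operatorname{supp}\vartheta)/R}.\tag{3.7}$$

Extended by zero, $w_\vartheta$ is a subsolution away from $\operatorname{supp}\vartheta$, so it is bounded by the exponential factor. If $d_\Lambda(y)\le4\eta$, use Caccioppoli's inequality with the test function $\chi^2(w_\vartheta-\vartheta)$. If $4\eta<d_\Lambda(y)<r_0$, use (3.3) with $l\asymp\min\{d_\Lambda(y),R\}$. If $d_\Lambda(y)\ge r_0$, use Caccioppoli's inequality again. In the last two cases, surplus powers are absorbed by decreasing $c$. The same argument bounds the local energy of $w$, for which we drop the exponential factor.

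*Step 2: fluctuations.* Let $w'$ be the potential for another conductivity $a'$. Since $w'-w$ vanishes on $\overline T$,

$$F(a')-F(a)=\int(a'-a)\nabla w'\cdot\nabla w_\vartheta .$$

The Malliavin derivative of $F$ with respect to $W$ therefore satisfies

$$|\mathsf D_yF|\lesssim\eta^{-3/2}\int_{B_\eta(y)}|\nabla w||\nabla w_\vartheta|.$$

By (3.7),

$$\int|\mathsf D_yF|^2dy\prec\eta^3\int\frac{e^{-c\operatorname{dist}(y,\operatorname{supp}\vartheta)/R}}{(\eta+d_\Lambda(y))^4}\,dy\lesssim\eta\,(|I|+R).$$

The Gaussian Poincaré inequality $\mathbb E|F-\mathbb EF|^p\le C_p\,\mathbb E\|\mathsf DF\|_{L^2}^p$, valid for $p\ge2$ [18], gives $|F-\mathbb EF|\prec R(|I|+R)^{1/2}$.

*Step 3: the mean.* Let $|I|\le R$ and $s_0\in I$. We show that

$$\big|\mathbb E\mu_\Lambda(I)-|I|\,\beta_R(t(s_0))\big|\prec R^2.\tag{3.8}$$

Let $\mathcal C$ be the cylinder of radius and half-length $R_1$ centered at $x(s_0)$, with axis along $t(s_0)$. Choose smooth rotations $O(s)$ with $O(s_0)=\mathrm{Id}$ and $O(s)t(s_0)=t(s)$. On $2\mathcal C$ define

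$$\Phi\big(x(s_0)+(s-s_0)t(s_0)+y\big)=x(s)+O(s)y,\qquad y\perp t(s_0).$$

Since $s_0$ is regular, $\Phi$ maps the straight tube onto $T\cap\Phi(2\mathcal C)$. Also $\nabla\Phi=\mathrm{Id}+O(R_1)$. Put $\jmath=\det\nabla\Phi$.

The formula $\hat W(\psi)=W\big((\psi\jmath^{-1/2})\circ\Phi^{-1}\big)$ defines a white noise on $2\mathcal C$. Extend it independently to $\mathbb R^3$, and let $\hat Y$ and $\hat a$ be the fields it generates. For $z\in\mathcal C$,

$$Y(\Phi z)-\hat Y(z)=\eta^{-3/2}\int\Big[\Psi\Big(\frac{\Phi z-\Phi z'}\eta\Big)\jmath(z')^{1/2}-\Psi\Big(\frac{z-z'}\eta\Big)\Big]\hat W(dz').$$

The bracket is $O(R_1)$ and vanishes unless $|z-z'|\le2\eta$. This Gaussian field thus has standard deviation $O(R_1)$, and its gradient is $\prec1/\eta$. A maximum over a fine grid shows that it is $\prec R$ on $\mathcal C$. Consequently, the pull-back of $E_\tau$ by $\Phi$ has conductivity $\hat a+O_\prec(R)$ and mass coefficient $\tau(1+O(R_1))$.

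Let $\hat E_\tau,\hat w,\hat w_\vartheta,\hat F$ refer to the infinite straight tube, the field $\hat a$ and the cutoff $\vartheta\circ\Phi$. Take a cutoff $\chi$ supported in $\mathcal C$ and equal to $1$ on $\frac12\mathcal C$. Changing a test function by one that vanishes on the tube has no effect, so

$$F=E_\tau\big(w,(\chi\hat w_\vartheta)\circ\Phi^{-1}\big),\qquad\hat F=\hat E_\tau\big(\chi\,w\circ\Phi+(1-\chi)\hat w,\ \hat w_\vartheta\big).$$

The contributions from outside $\frac12\mathcal C$ are $O(\eta^{-C}e^{-cR_1/R})$. On $\frac12\mathcal C$ the two integrands differ only through the coefficients. There, $w\circ\Phi$ and $\hat w_\vartheta$ have energy $\prec R$ by Step 1. Hence $|F-\hat F|\prec R^2$. Since $\hat a$ has the law of $a$, we have $\mathbb E\hat F=|I|\beta_R(t(s_0))+O(\eta)$, which proves (3.8).

Averaging (3.8) over $s_0$ and summing over subintervals, we bound the error in the mean for a general $I$ by $O_\prec(R(|I|+R))$. Together with Step 2 this gives the first assertion. The second follows from (3.8) with $|I|=R$ and two choices of $s_0$. ∎

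On the regular part of each edge, let $\beta_*$ be the piecewise linear interpolant of $\beta_R(t(s))$ on a grid of step between $R/2$ and $R$. Extend it by constants to the ends of the edge. Then $\beta_*\asymp b$ and $|\beta_*'|\prec1$, and $|\beta_*-\beta_R(t(s))|\prec R$ at regular points.

The irregular set has length $\prec R$. The measure $m=\mu_\Lambda-\beta_*ds$ therefore satisfies

$$|m(I)|\prec R\ \text{ for all intervals},\qquad|m(I)|\prec R^{3/2}\ \text{ for regular }I\text{ with }|I|\le R.\tag{3.9}$$

### 3.3. The reduced equation on $\Lambda$

Define $K$ by $(K\nu,V)_{H^1(\Lambda)}=\langle\nu,V\rangle$, and set

$$B=H_0+K,\qquad h=Kg-(G_0f)|_\Lambda,\qquad J_\emptyset=(f,G_0f)+(g,Kg).$$

The trace map $H^2(\Omega)\to H^1(\Lambda)$ is bounded, so $\|h\|_{H^1}\lesssim1$. Since $B\ge0$, the equation

$$\theta+B\xi=h,\qquad\xi=\beta_*\theta\tag{3.10}$$

has a unique solution in $L^2(\Lambda)$, and $\|\theta\|_{L^2}\lesssim1$. The equation also shows that $\theta\in H^1(\Lambda)$. We will compare both problems of Section 2 with

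$$J_*=J_\emptyset-(h,\xi)=J_\emptyset-\int_\Lambda\beta_*\theta^2-\langle\xi,B\xi\rangle .$$

**Lemma 3.3.** $\ \|\theta\|_{L^\infty}+\|\theta'\|_{L^1}+R^{1/2}\|\theta'\|_{L^2}\prec1$.

*Proof.* We begin with a weighted estimate. Let $d$ be $R$ plus the distance to a point of $\Lambda$, or $R$ plus the distance to $\mathcal V$. Let $\omega=d^\alpha$ with $|\alpha|<1/2$. We claim that, on $\Lambda$ or on one edge, and for $\eta\le\eta_0(\alpha)$,

$$z+H_0(\beta_*z)=F\quad\Longrightarrow\quad\|\omega z\|_{L^2}\lesssim\|\omega F\|_{L^2}.\tag{3.11}$$

With $\zeta=\beta_*z$, symmetry gives

$$\langle\omega^2\zeta,H_0\zeta\rangle=\langle\omega\zeta,H_0\,\omega\zeta\rangle+\frac12\iint H_0(x,y)(\omega(x)-\omega(y))^2\zeta(x)\zeta(y).$$

The first term on the right is nonnegative. Considering separately $|x-y|\le d(x)/2$ and its complement, we obtain from (3.2)

$$|H_0(x,y)|\frac{(\omega(x)-\omega(y))^2}{\omega(x)\omega(y)}\lesssim\frac1{d(x)+d(y)}\Big(\frac{d(x)}{d(y)}+\frac{d(y)}{d(x)}\Big)^{|\alpha|}.$$

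The set $\{d\le l\}$ has length $\lesssim l$. Schur's test with $d^{-1/2}$ then shows that this kernel is bounded on $L^2$. Multiplying the equation by $\omega^2\zeta$, we find

$$cb\|\omega z\|^2\le Cb\|\omega z\|\|\omega F\|+C_\alpha b^2\|\omega z\|^2 .$$

Since $b\to0$, (3.11) follows.

Apply (3.11) to $z=\theta$, for which $F=h-K\xi$ is bounded in $H^1(\Lambda)$. Take $d=R+|\cdot-x_0|$ and $2\alpha=\gamma-1$. Then $\int d^{\gamma-1}\theta^2\le C_\gamma$, and hence

$$|H_0\xi(x_0)|\lesssim\int|\theta|/d\le C_\gamma R^{-\gamma/2}.$$

Thus $\|\theta\|_{L^\infty}\prec1$.

Now fix an edge $e$ and take $d=R+d_{\mathcal V}$. For $s,s'\in e$, (3.1) and $|t(s)-t(s')|\lesssim|s-s'|$ give $|(\partial_s+\partial_{s'})H_0|\lesssim(R+|s-s'|)^{-1}$. The other edges are at distance $\gtrsim d_{\mathcal V}$ from $x(s)$. Integration by parts on $e$ and (3.2) therefore yield

$$(H_0\xi)'(s)=\int_eH_0(x(s),x(s'))\,\beta_*(s')\theta'(s')\,ds'+O_\prec\big(1/d(x(s))\big).$$

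So $z=\theta'$ satisfies the equation in (3.11) on $e$, with $F=(h-K\xi)'+O_\prec(1/d)$. Taking $2\alpha=1-\gamma$, with $\gamma$ arbitrarily small, gives $\int d\,|\theta'|^2\prec1$. Both bounds on $\theta'$ follow. ∎

**Lemma 3.4.** *With $\nu=\theta m$, we have $\big|\int\theta^2dm\big|+\langle\nu,B\nu\rangle\prec R$.*

*Proof.* The first bound follows by integration by parts from (3.9) and Lemma 3.3.

For the second, partition $\Lambda$ into intervals $I_i$ of length between $R/2$ and $R$, and put $n_i=\sup_{I\subset I_i}|\nu(I)|$. Integration by parts gives $n_i\prec R^{3/2}$ on regular intervals, and $n_i\prec R$ on the $O(|\log\eta|^2)$ others. Hence $\sum n_i^2\prec R^2$.

Write $\nu=\nu_1+\nu_2$, where $\nu_1$ has constant density on each $I_i$ and $\nu_2(I_i)=0$. Then

$$\|\nu_1\|_{L^2}^2\lesssim R^{-1}\sum n_i^2\prec R,\qquad\|\nu_2\|^2_{H^1(\Lambda)^*}\lesssim R\sum n_i^2\prec R^3 .$$

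By (3.2), $\|B\|_{L^2\to L^2}\lesssim|\log\eta|$, which handles $\nu_1$. Since $H_0=\tau G_0G_0^\tau\le\tau G_0^2$, the trace theorem gives

$$\langle\nu_2,B\nu_2\rangle\le\tau\|G_0\nu_2\|_{L^2(\Omega)}^2+\|\nu_2\|_{H^1(\Lambda)^*}^2\lesssim\tau\|\nu_2\|_{H^1(\Lambda)^*}^2\prec R.$$

As $B\ge0$, the two bounds combine to give the result. ∎

## 4. Modelling error analysis

### 4.1. Problem 3D-3D

The interior of the tube is handled by the following lemma, proved in Appendix B.

**Lemma 4.1.**

(i) *If $V$ is Lipschitz on $\Lambda$, then*

$$E_T(V\circ\Pi)\le\|V\|_{H^1}^2+C\epsilon\|V\|_{W^{1,\infty}}^2,\qquad|P(V\circ\Pi)-V|\lesssim\epsilon\|V'\|_{L^\infty}.$$

(ii) *For every smooth $v$ there is $V\in H^1(\Lambda)$ such that*

$$\|V\|_{H^1}\le(1+C\sqrt\epsilon)E_T(v)^{1/2},\qquad\|Pv-V\|_{L^2}+\int|v-V\circ\Pi|\,d\mu\lesssim\sqrt\epsilon\,E_T(v)^{1/2}.$$

**Proposition 4.2.** $\ |J-J_*|\prec R$.

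*Proof.* Let $\tilde\theta$ be $\theta\circ\Pi$ multiplied by a fixed cutoff that is supported in $T_{r_0}$ and equals $1$ on $T_{r_0/2}$.

*Lower bound.* Put

$$U=K(g-\xi),\qquad Z_0=G_0f+H_0\xi,\qquad q=G^\tau\xi,\qquad Z=Gf+H\xi=G(f+\tau q).$$

Then $\|U\|_{W^{1,\infty}}\lesssim1$, and $\theta=U-Z_0$ on $\Lambda$. Let $e=Z_0\circ\Pi-Z$. Lemmas 3.1 and 3.3, the bound (3.2) and the embedding $H^2\subset C^{1/2}$ give

$$\sup_{T_{2\eta}}|e|\prec R+\eta/R\lesssim R.$$

Let $\chi$ equal $1$ on $T_\eta$ and vanish outside $T_{2\eta}$, with $|\nabla\chi|\lesssim1/\eta$. Test $\mathcal LZ=f+\tau q$ with $\chi^2e$. Using Lemma 2.4, and $|q|\lesssim\|\xi\|_{L^\infty}|\log d_\Lambda|$ on $T_{2\eta}$, we obtain

$$E_\tau(\chi e)\lesssim\int_{T_{2\eta}}\Big(\frac{e^2}{\eta^2}+|\nabla(Z_0\circ\Pi)|^2+|f+\tau q||e|\Big)\prec R^2+\frac{\eta^2}R+R(\eta+\tau\eta^2)\lesssim R^2 .$$

Next, testing the equation of $w$ with $\tilde\theta^2w$ gives

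$$E_\tau(\tilde\theta w)=\int\theta^2d\mu_\Lambda+\int w^2a\nabla\tilde\theta\cdot\nabla\tilde\theta=\int_\Lambda\beta_*\theta^2+O_\prec(R).$$

Here Lemma 3.4 treats the first term. The second is $\lesssim R^2\|\theta\|_{H^1}^2\prec R$, by Lemma 2.4 and the decay of $w$. By the Cauchy–Schwarz inequality, $\psi=\tilde\theta w+\chi e$ therefore satisfies $E_\tau(\psi)=\int\beta_*\theta^2+O_\prec(R)$.

The function $v=Z+\psi$ equals $U\circ\Pi$ on $\overline T$. Using $E(Z,\cdot)=(f+\tau q,\cdot)$ and $\tau(q,H\xi+q)=\langle\xi,H\xi\rangle$, we find the identities

$$
\begin{aligned}
2(f,v)-E(v)&=(f,Gf)-\langle\xi,H\xi\rangle-E_\tau(\psi)+\tau\|\psi-q\|_{L^2}^2,\\
2(g,U)-\|U\|_{H^1}^2&=(g,Kg)-\langle\xi,K\xi\rangle .
\end{aligned}
$$

By Lemma 3.1, replacing $G$ and $H$ by $G_0$ and $H_0$ costs $O_\prec(R)$. Hence

$$2(f,v)+2(g,U)-E(v)-\|U\|_{H^1}^2\ge J_*-O_\prec(R).\tag{4.1}$$

Lemma 4.1(i) and (2.3) now give $J\ge J_*-O_\prec(R)$.

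*Upper bound.* We use the trial flux $\lambda=\tilde\theta\mu$, whose push-forward is $\lambda_\Lambda=\theta\mu_\Lambda=\xi+\nu$. For smooth $v$, split the functional in (2.3) as

$$\big[2\langle f+\lambda,v\rangle-E(v)\big]+\big[2(g,Pv)-2\langle\lambda,v\rangle-E_T(v)\big].$$

By Lemma 4.1(ii) and maximization over the number $E_T(v)^{1/2}$, the second bracket is at most

$$\langle g-\lambda_\Lambda,K(g-\lambda_\Lambda)\rangle+O_\prec(\sqrt\epsilon).$$

The first bracket is at most $\langle f+\lambda,G(f+\lambda)\rangle$. The kernel $G^\tau$ is symmetric and nonnegative, and $G^\tau\mu\le1$, so

$$\langle\lambda,G^\tau\lambda\rangle\le\int\tilde\theta^2\,G^\tau\mu\,d\mu\le\int\theta^2d\mu_\Lambda .$$

In the remaining terms $(f,Gf)+2\langle\lambda,Gf\rangle+\langle\lambda,H\lambda\rangle$ we replace $G,H,\lambda$ by $G_0,H_0,\lambda_\Lambda$. This costs $O_\prec(R)$, by Lemma 3.1, (3.2), (3.5) and $G_0f\in C^{1/2}$. Altogether,

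$$J\le J_\emptyset-2\langle\lambda_\Lambda,h\rangle+\langle\lambda_\Lambda,B\lambda_\Lambda\rangle+\int\theta^2d\mu_\Lambda+O_\prec(R).$$

Inserting $h=\theta+B\xi$ turns the right side into

$$J_*-\int\theta^2dm+\langle\nu,B\nu\rangle+O_\prec(R).$$

Lemma 3.4 concludes the proof. ∎

### 4.2. Problem 3D-1D-1D

Let $G_r(s,s')$ be the average of $G_0$ over the two circles of radius $r$ at $s$ and $s'$, and put $k=G_r-H_0$. For a straight line in $\mathbb R^3$ with direction $t$,

$$\int_{\mathbb R}k(s,s')\,ds'=\Sigma_R(r,t):=\frac1{2\pi\kappa(t)}\Big(\log\frac Rr+\log\frac4{a_1^{-1/2}+a_2^{-1/2}}-\gamma_E\Big),\tag{4.2}$$

where $\gamma_E$ is Euler's constant. Indeed, integration along the line produces the planar fundamental solutions

$$-\frac{\log|y|_t}{2\pi\kappa}\qquad\text{and}\qquad\frac{\mathrm K_0(|y|_t/R)}{2\pi\kappa},\qquad|y|_t^2=\frac{y_1^2}{a_1}+\frac{y_2^2}{a_2}.$$

The Bessel function satisfies $\mathrm K_0(x)=\log(2/x)-\gamma_E+o(1)$ as $x\to0$. The average of $\log|y-y'|_t$ over $|y|=|y'|=r$ is $\log\big(r(a_1^{-1/2}+a_2^{-1/2})/2\big)$. These facts give (4.2). Below, $\Sigma$ denotes the function $\Sigma_R(r,t(s))$ on $\Lambda$.

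**Proposition 4.3.** *Let $\epsilon\le r\le R$, and suppose that on $\Lambda$*

$$S+\Sigma\asymp1/b,\qquad\big|(S+\Sigma)^{-1}-\beta_R(t(s))\big|\prec R.\tag{4.3}$$

*Assume either* (i) *$r\ge\eta$ and $S\ge c>0$, or* (ii) *$a$ is a scalar constant, $r=\epsilon$ and $S=0$. Then $|J_{r,S}-J_*|\prec R$.*

*Proof.* Put $\mathcal A=S+G_r+K$. We show that $\xi$ nearly solves $\mathcal A\xi=h$. The residual is

$$z=\mathcal A\xi-h=\big((S+\Sigma)\beta_*-1\big)\theta+(k\xi-\Sigma\xi),$$

and we claim that

$$\|z\|_{L^\infty}\prec1,\qquad\|z\|_{L^1}\prec R/b.\tag{4.4}$$

For the first term of $z$, this follows from (4.3), Lemma 3.3 and the properties of $\beta_*$.

For the second term, let $l=|x(s)-x(s')|$. By (3.1), $|k|\lesssim R/l^2$ for $l\ge CR$, while the integral of $|k|$ over $l\le CR$ is $\lesssim\log(2R/r)\lesssim1/b$. This gives the $L^\infty$ bound. Tubular coordinates are bi-Lipschitz along each edge. On one edge we therefore have $|k(s,s')|\le k_0(s-s')$, where $\int|u|k_0(u)\,du\prec R/b$.

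Now suppose $d_{\mathcal V}(x(s))\ge CR$, and compare the edge $e\ni s$ with its tangent line through the map $\Phi$ of Section 3.2.

* For $|s-s'|\le CR$, distances change by a factor $1+O(R)$. This changes the integral of $k$ by $O(R/b)$.
* For $CR\le|s-s'|\le d_{\mathcal V}$, the center $x(s')$ moves by $O(|s-s'|^2)$ and its circle turns by an angle $O(|s-s'|)$. By (3.1) and the mean value theorem, $k$ changes by $O(R/|s-s'|)$.
* The rest of the edge, the rest of the line and the other edges contribute $O(R/d_{\mathcal V})$.

Hence

$$\Big|\int_ek\,ds'-\Sigma\Big|+\int_{\Lambda\setminus e}|k|\,ds'\prec\frac R{b\,(R+d_{\mathcal V})}.$$

Near the vertices this bound is immediate from $\int|k|\,ds'\lesssim1/b$. Since $\|\xi\|_{L^\infty}+\|\xi'\|_{L^1(e)}\prec1$, we get $\|k\xi-\Sigma\xi\|_{L^1}\prec R/b$. This proves (4.4).

Let $h_r=Kg-\mathcal T_rG_0f$. Circle averages reproduce affine functions, so the Bramble–Hilbert lemma on balls of radius $2r$ gives $\|h_r-h\|_{L^2}\lesssim r$.

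In (2.2) we use the inequality

$$-S^{-1}(\mathcal T_rv-V)^2\le2\xi(\mathcal T_rv-V)+S\xi^2,$$

whose right side vanishes in the constrained case $S=0$. Maximizing over $v$ and $V$ gives, in both cases,

$$J_{r,S}\le J_\emptyset-2(h_r,\xi)+(\xi,\mathcal A\xi)=J_*+(z,\xi)+O(R).$$

Since $|\xi|\prec b$, (4.4) gives $|(z,\xi)|\prec R$.

In case (i), eliminating $u$ and $u_\odot$ gives $J_{r,S}=J_\emptyset-(h_r,\mathcal A^{-1}h_r)$. As $\mathcal A\ge c$, it follows that

$$J_{r,S}=J_*+(z,\xi)-(z,\mathcal A^{-1}z)+O(R).$$

Here $1/b\lesssim S+C|\log\eta|\lesssim S|\log\eta|$, so $\|\mathcal A^{-1}\|\prec b$. By (4.4), $(z,\mathcal A^{-1}z)\prec R$.

In case (ii), we start from the pair $(v,U)$ in (4.1), which also shows that $E(v)\prec1$. Modify $U$ to a function $U^\flat$ that is constant within distance $C\epsilon$ of each vertex, equals $U$ beyond distance $2C\epsilon$, and has bounded derivative. Put $v^\flat=v+\chi\,(U^\flat-U)\circ\Pi$, where $\chi$ is a cutoff between $T_\epsilon$ and $T_{2\epsilon}$. For $C$ large, Lemma 2.4 gives $\mathcal T_\epsilon v^\flat=U^\flat$. Both modifications are $O(\sqrt\epsilon)$ in $H^1$, so $J_{\epsilon,0}\ge J_*-O_\prec(R)$. ∎

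### 4.3. The effective radius

We first record how the solution depends on the skin. Take $f=0$, $g=1$, $r=\sqrt\eta$ and a constant $S>0$. Then $h_r=1$, and the total exchange flux is

$$Q(S)=|\Lambda|-J_{r,S}=(1,\mathcal A^{-1}1).$$

Since $S\le\mathcal A\le S+C|\log\eta|$,

$$\frac{|\Lambda|}{S+C|\log\eta|}\le Q(S)\le\frac{|\Lambda|}S,\qquad-Q'(S)=\|\mathcal A^{-1}1\|^2\ge\frac{|\Lambda|}{(S+C|\log\eta|)^2}.\tag{4.5}$$

With $\delta=\epsilon/\eta$ and any $M=R/\eta\ge2$, define $\varrho_M(\delta,t)$ from the cell problem by

$$1/\beta_R(t)=\Sigma_R\big(\eta\varrho_M(\delta,t),t\big).$$

By scaling, this number does not depend on $\eta$.

**Lemma 4.4.** *The limit $\varrho=\lim_{M\to\infty}\varrho_M$ exists. For $\gamma\in(0,1)$ and $M\ge M_0(\gamma)$, uniformly in $\delta\le1$ and $t$,*

$$|\log\varrho_M-\log\varrho|\le M^{-1+\gamma}\log^2(M/\delta).\tag{4.6}$$

*Moreover, $c|\log\delta|-C\le\log(1/\varrho)\le C|\log\delta|+C$.*

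*Proof.* Let $M\le M'\le2M$ and choose $\eta=M^{-2}$. Then $R=\eta M$ and $R'=\eta M'$ both lie in $[\sqrt\eta,2\sqrt\eta]$. Let $\Lambda$ be a unit segment with direction $t$, centered in a fixed ball $\Omega$. All previous estimates are uniform in $t$.

Take $r=\sqrt\eta$ and

$$S_M=\frac1{\beta_R(t)}-\Sigma_R(r,t)=\frac1{2\pi\kappa}\log\frac{M}{\varrho_M},$$

and define $S_{M'}=(2\pi\kappa)^{-1}\log(M/\varrho_{M'})$ from $R'$ in the same way. For large $M$, both skins are $\asymp\log(M/\delta)$. They satisfy the hypotheses of Proposition 4.3(i), with $R$ and $R'$ respectively.

By Propositions 4.2 and 4.3, the two reduced problems approximate the same $J$. Hence $|Q(S_M)-Q(S_{M'})|\prec1/M$. By (4.5),

$$|\log\varrho_M-\log\varrho_{M'}|\prec M^{-1}\log^2(M/\delta).$$

Summation over dyadic scales proves the convergence and (4.6).

Now take $\gamma=1/3$ and $M_1=M_0(1/3)+|\log\delta|^3$. The right side of (4.6) is then bounded, so

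$$\log(1/\varrho)=2\pi\kappa/\beta_{\eta M_1}-\log M_1+O(1).\tag{4.7}$$

Since $1/\beta_{\eta M_1}\asymp\log(M_1/\delta)$, the last assertion follows. ∎

*Proof of Theorem 2.1.* Lemma 4.4 gives $\varrho\le C_0$, so $S\ge c>0$. Take $R=\sqrt\eta$ and $M=\eta^{-1/2}$. By the definition of $S$ and the last assertion of the lemma,

$$S+\Sigma=\Sigma_R(\rho,t)\asymp\log(M/\delta)=1/b.$$

By (4.6),

$$\big|(S+\Sigma)^{-1}-\beta_R\big|\lesssim b^2\,|\log\varrho_M-\log\varrho|\prec R.$$

Thus (4.3) holds, and Propositions 4.2 and 4.3(i) give $|J-J_{r,S}|\prec R$. The random constants come only from Lemma 3.1 and (3.9), so they do not depend on the data. This proves the first assertion.

In the isotropic case, $\beta_R$ and hence $\rho$ are independent of $t$. For the second assertion, it suffices to prove the deterministic estimate

$$\|\mathcal U_{l,0}-\mathcal U_{\sqrt\eta,S_l}\|\prec\sqrt\eta,\qquad S_l=\frac1{2\pi a_0}\log\frac{\sqrt\eta}l,\qquad0<l\le C_0\eta.\tag{4.8}$$

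We apply Proposition 4.3 to the constant medium $a\equiv a_0$, with $(l,C_0\eta)$ in place of $(\epsilon,\eta)$. With $x=l/(R\sqrt{a_0})$, the cell problem is solved explicitly by Bessel functions:

$$\beta_R=2\pi a_0\frac{x\,\mathrm K_1(x)}{\mathrm K_0(x)}+\pi\tau l^2=\frac1{\Sigma_R(l,t)}+O(R).$$

So (4.3) holds for $(r,S)=(l,0)$, which falls under case (ii), and for $(r,S)=(\sqrt\eta,S_l)$, which falls under case (i). Both quadratic forms are within $O_\prec(R)$ of the same $J_*$, and (4.8) follows. ∎

## 5. A benchmark problem with uniform injection

We now take $f=0$ and $g=1$ on an arbitrary network. These data suffice for both lower bounds.

### 5.1. The model with the physical radius

*Proof of Theorem 2.2.* We work first in units with $\eta=1$ and $R=M_1$. By (4.7), the limit in the theorem follows once we show that $\beta_R|\log\delta|\to2\pi\,\mathbb Ea$.

For the upper bound, use $\psi=\min\{1,\log_+(1/|y|)/|\log\delta|\}$ in (3.6).

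For the lower bound, fix $l\in(0,1)$. On a transverse plane, let $\mathcal E$ be the energy of $\hat w$, let $w_l$ be its mean over $|y|=l$, and let $a_l$ be the minimum of $a$ over $|y|\le l$. The Cauchy–Schwarz inequality in the radial variable gives

$$1-w_l\le\Big(\frac{\mathcal E|\log\delta|}{2\pi a_l}\Big)^{1/2},\qquad w_l\lesssim\big(\mathcal E\log(M_1/l)\big)^{1/2}.$$

Since $\log M_1=o(|\log\delta|)$, we get $\mathcal E|\log\delta|\ge2\pi a_l-o(1)$, with a deterministic $o(1)$. Take expectations, let $\delta\to0$, and then let $l\to0$.

Next, $a_0=\mathbb Ea-\mathbb E[a|\nabla\phi_1|^2]$. Equality $a_0=\mathbb Ea$ would force $\nabla\phi_1=0$, and hence $\partial_1a=0$. This is impossible, because distant values of $a$ are independent and nonconstant.

Finally, let $\epsilon=\eta^n$. The limit just proved shows that $S_\rho$, $S_\epsilon$ and $S_\epsilon-S_\rho$ are all $\asymp|\log\eta|$. By (4.5),

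$$Q(S_\rho)\asymp Q(S_\rho)-Q(S_\epsilon)\asymp1/|\log\eta|.$$

By Theorem 2.1 and (4.8), $J_{\epsilon,0}-J=Q(S_\rho)-Q(S_\epsilon)+O_\prec(\sqrt\eta)$. This completes the proof. ∎

### 5.2. Optimality of the rate

*Proof of Theorem 2.3.* For any deterministic $\mathcal U'$ we have $\mathbb E\|\mathcal U-\mathcal U'\|^2\ge\operatorname{Var}J/|\Lambda|^2$. It therefore suffices to bound the variance from below. By (2.3),

$$\mathsf D_yJ=-\eta^{-3/2}\int_\Omega\Psi\Big(\frac{x-y}\eta\Big)A'(Y(x))|\nabla u|^2dx\le0 .$$

Projection onto the first Wiener chaos gives $\operatorname{Var}J\ge\int(\mathbb E\,\mathsf D_yJ)^2dy$. We apply the Cauchy–Schwarz inequality on $T_{3\eta}$, whose volume is $\lesssim\eta^2$, and obtain

$$\operatorname{Var}J\gtrsim\eta\Big(\mathbb E\int_{T_{2\eta}}A'(Y)|\nabla u|^2\Big)^2.\tag{5.1}$$

Test (2.1) with a cutoff $\chi$ between $T_\eta$ and $T_{2\eta}$, for which $\|\nabla\chi\|_{L^2}\lesssim1$. Since $E_T(u)\lesssim1$, tubular coordinates give

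$$\frac1{\pi\epsilon^2}\int_Tu=\int_\Lambda Pu+O(\sqrt\epsilon)=J+O(\sqrt\epsilon).$$

Hence

$$\|\nabla u\|_{L^2(T_{2\eta})}\gtrsim E(u,\chi)=|\Lambda|-J+O(\sqrt\epsilon).$$

The skin of Theorem 2.1 is at most $C|\log\eta|$ when $\epsilon\ge\eta^n$, and the first inequality in (4.5) remains valid with $\max S$ in place of $S$. So $|\Lambda|-J\gtrsim1/|\log\eta|$ with probability tending to one.

Also with probability tending to one, $|Y|\le C|\log\eta|^{1/2}$ on $\Omega$, and then $A'(Y)\ge\eta^{o(1)}$. Thus (5.1) gives $\operatorname{Var}J\ge\eta^{1+o(1)}$. ∎

## Appendix A. Proof of Lemma 2.4

On each half-edge use tubular coordinates $(s,y)$, with $s$ measured from its vertex. The edges leave each vertex in distinct directions. Hence, for small $c_0$ and $r_0$, the sets $\{|y|<c_0s\}\cap T_{r_0}$ belonging to different edges are disjoint, and $|y|=d_\Lambda$ on them.

On such a set, let $\Pi$ be the point of the edge with arclength

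$$\min\{s,\ 2(s-|y|/c_0)\}.$$

This is the normal projection for $|y|\le c_0s/2$, and it tends to the vertex as $|y|\to c_0s$. Every remaining point $x\in T_{r_0}$ lies within distance $Cd_\Lambda(x)$ of a vertex, and we map it to that vertex.

The resulting map is continuous and has bounded gradient. For fixed $y$, its derivative in $s$ is $1$ or $2$ wherever the map is not locally constant. The integral bound follows from Fubini's theorem. ∎

## Appendix B. Proof of Lemma 4.1

Outside the $C\epsilon$-neighbourhoods of the vertices, $T$ is a disjoint union of tubes. Their metric in tubular coordinates is Euclidean up to a factor $1+O(\epsilon)$. The excluded part has volume $O(\epsilon^3)$. Together with Lemma 2.4, this gives (i).

For (ii), cut the edges into arcs of length between $\epsilon/4$ and $\epsilon/2$. Let $x_j$ be a point of the $j$-th arc, $Q_j$ the $\epsilon$-neighbourhood of that arc, and $v_j$ the mean of $v$ over $Q_j$. The closures of the $Q_j$ cover $\overline T$.

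Each $Q_j$ is a union of balls containing $B_{\epsilon/2}(x_j)$, so it is star-shaped with respect to this ball. The scaled Poincaré, trace and extension inequalities therefore hold on $Q_j$ with uniform constants. The sets belonging to adjacent arcs share a ball of radius $\epsilon$. With $N_j=\|\nabla v\|_{L^2(T\cap B_{C\epsilon}(x_j))}$, we obtain $\sum N_j^2\lesssim\epsilon^2E_T(v)$ and

$$|Pv(s)-v_j|\lesssim\epsilon^{-1/2}N_j\lesssim\sqrt\epsilon\,E_T(v)^{1/2}\qquad\text{if }|x(s)-x_j|\lesssim\epsilon .\tag{B.1}$$

On each edge, let $V_1=Pv$ at distance at least $C\epsilon$ from the ends, and extend it by constants. Jensen's inequality in tubular coordinates, and the one-dimensional Sobolev inequality for the end pieces, give

$$\sum_e\|V_1\|_{H^1(e)}^2\le(1+C\epsilon)E_T(v).$$

By (B.1), the values of $V_1$ at a common vertex differ by $O(\sqrt\epsilon\,E_T(v)^{1/2})$. Adding an affine function of this size on each edge produces $V\in H^1(\Lambda)$ with the required norm. By (B.1) again, both $|Pv-V|$ on $\Lambda$ and $|v_j-V\circ\Pi|$ on $\overline Q_j$ are $\lesssim\sqrt\epsilon\,E_T(v)^{1/2}$.

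Finally, extend $v-v_j$ from $Q_j$ to a function $\psi_j$ supported in $B_{4\epsilon}(x_j)$, with $\|\nabla\psi_j\|_{L^2}\lesssim N_j$. By (3.5),

$$\int_{\overline Q_j}|v-v_j|\,d\mu\le E_\tau(w,|\psi_j|)\lesssim\sqrt\epsilon\,N_j .$$

There are $O(1/\epsilon)$ arcs, so these terms sum to $O(\epsilon E_T(v)^{1/2})$. Since $\mu(\overline T)\lesssim1$, assertion (ii) follows. ∎
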